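\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\into{\int_{\mathcal{O}}}
\def\intq{\int_0^T\!\!\int_{\mathcal{O}}}

\title{\bf A short proof of the variational characterization\\
of American option prices in the Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lamberton and Terenzi proved that the price of an American option in the Heston model is the
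unique solution of a degenerate parabolic variational inequality in weighted Sobolev spaces.
We give a short proof of this result, under slightly weaker assumptions. The penalty is chosen
proportional to $1+y$, where $y$ is the variance, so that the parameter which enforces the
constraint also makes the problem coercive. One sequence of functions then converges both to the
solution of the variational inequality and to the value of the optimal stopping problem.
No estimate on the transition density is needed.
\end{abstract}

\section{Introduction}

In the model of Heston \cite{H}, the variance of the asset is a square root diffusion. The
generator has linearly growing coefficients and degenerates on the line of zero variance, which
the process reaches when the Feller condition fails. For these reasons the classical link between
optimal stopping and obstacle problems \cite{BL} does not apply directly to American options in
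this model.

P.~Daskalopoulos and P.~Feehan \cite{DF} introduced weighted Sobolev spaces adapted to the
degeneracy and solved the stationary obstacle problem in them. P.~Feehan and C.~Pop \cite{FP}
obtained stochastic representations of sufficiently regular solutions. V.~Barbu and C.~Marinelli
\cite{BM} had earlier treated mild solutions for convex payoffs, in $L^2$ of an excessive measure.
The characterization of the finite horizon price in the spaces of \cite{DF} is due to D.~Lamberton
and G.~Terenzi \cite{LT}. It is the opening result of Terenzi's thesis
\cite[Theorems 1.2.3 and 1.2.4]{T}, and it has two parts: the variational inequality has a unique
solution, and this solution is the price. More recently, K.~Nguyen and H.~Chau \cite{NC} studied
the put through viscosity solutions, under the Feller condition. We know of no proof of the
characterization other than that of \cite{LT,T}.

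In that proof, the solution is built by a Galerkin scheme for a truncated, penalized and coercive
problem with smooth data, and these approximations are then removed one after another. The
identification with the price uses bounds on the Bessel transition density, negative moments of
the integrated variance, a smoothing estimate for the transition semigroup, $L^p$ bounds on the
penalty for smooth payoffs, and a final approximation of the payoff.

Our purpose is to prove both parts without these steps. Let $\cL$ be the generator and $\psi$ the
payoff. We penalize at the rate $\lambda(1+y)$ instead of a constant rate. The penalized equation
$-\partial_tu-\cL u=\lambda(1+y)(\psi-u)_+$ can then be written as
\begin{equation}\label{idea}
-\partial_tu-\cL u+\lambda(1+y)u=\lambda(1+y)(\psi\vee u).
\end{equation}
The operator on the left is coercive for large $\lambda$, and the right hand side is nondecreasing
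in $u$. Hence \eqref{idea} is solved by iterating a Feynman--Kac formula. Its solution $u_\lambda$
is a variational solution and is also defined at every point. Energy estimates show that
$u_\lambda$ tends to the solution of the variational inequality, and two supermartingale arguments
show that it tends to the price. We never evaluate the limit along the paths of the diffusion,
which is what called for density and $L^p$ estimates in \cite{LT,T}.

Several ingredients are borrowed. The coercive correction $\lambda(1+y)$ comes from \cite{DF}.
From \cite{LT} we keep the test functions of Proposition \ref{estimates} and the idea of comparing
the two semigroups on exponentials. The convergence of penalized values to the Snell envelope is
classical \cite{SZ,EK}, and so is their interpretation as values of stopping at Poisson times
\cite{DW,Li}. For the corresponding monotone iteration see \cite{LRS}, and \cite{Ho} for state
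dependent rates. The limit of large constant rates is studied for general Hunt processes in
\cite{LR}; Proposition \ref{limit} is a variant of these convergence results. The time dependent
weight in the uniqueness proof is a device familiar from the work of Aronson \cite{A}. What we
add is the choice \eqref{idea}, which merges the penalty with the coercive correction, and the
resulting route to both theorems.

Section 2 contains the notations and the statements. Existence and uniqueness are proved in
Section 3, and the identification with the price in Section 4. Apart from standard stochastic
calculus, we quote only the linear theory of coercive forms and the existence of the Snell
envelope.

\section{Notations and main results}

\subsection{The Heston model}

Fix $T,\kappa,\theta,\sigma>0$ and $\rho\in(-1,1)$. The Feller condition is not assumed. Let $B$
and $W$ be Brownian motions with correlation $\rho$, in a filtration $(\cF_s)$ which satisfies the
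usual conditions and has $\cF_0$ trivial. As in \cite{LT}, a linear function of time is subtracted
from the log-price, so that the state $Z=(X,Y)$ solves
\[
dX_s=\Big(\frac{\rho\kappa\theta}{\sigma}-\frac{Y_s}2\Big)ds+\sqrt{Y_s}\,dB_s,\qquad
dY_s=\kappa(\theta-Y_s)\,ds+\sigma\sqrt{Y_s}\,dW_s .
\]
Set $\cO=\R\times(0,\infty)$, and let $Z^{t,z}$ be the solution which starts from
$z=(x,y)\in\bar\cO$ at time $t$. Its generator is
\[
\cL=\frac y2\big(\partial_{xx}+2\rho\sigma\partial_{xy}+\sigma^2\partial_{yy}\big)
+\Big(\frac{\rho\kappa\theta}{\sigma}-\frac y2\Big)\partial_x+\kappa(\theta-y)\partial_y .
\]
We include the discount factor in the payoff $\psi$. With $\cT_{t,T}$ the set of $[t,T]$-valued
stopping times, the discounted American price is
\[
u^*(t,z)=\sup_{\tau\in\cT_{t,T}}\E\big[\psi(\tau,Z^{t,z}_\tau)\big].
\]

\subsection{Weighted Sobolev spaces and bilinear form}

Let $\gamma,\mu>0$ and $\beta=2\kappa\theta/\sigma^2$. Consider the finite measure
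$d\m=\varrho\,dx\,dy$ on $\cO$, where $\varrho=y^{\beta-1}e^{-\gamma|x|-\mu y}$, and the space
$H=L^2(\cO,\m)$ with scalar product $(\cdot,\cdot)$. The Hilbert spaces $V$ and $H^2$ of \cite{DF}
consist of the functions for which, respectively,
\begin{align*}
\|u\|_V^2&=\into\big(y|\nabla u|^2+(1+y)u^2\big)\,d\m<\infty,\\
\|u\|_{H^2}^2&=\into\big(y^2|D^2u|^2+(1+y)^2|\nabla u|^2+(1+y)u^2\big)\,d\m<\infty .
\end{align*}
Derivatives are taken in the sense of distributions. We write $L^2(E)$ for $L^2([0,T];E)$. The
bilinear form associated with $\cL$ is
\[
a(u,v)=\into y\,\big(A\nabla u\cdot\nabla v+(b\cdot\nabla u)\,v\big)\,d\m,\qquad u,v\in V,
\]
where
\[
A=\frac12\begin{pmatrix}1&\rho\sigma\\ \rho\sigma&\sigma^2\end{pmatrix},\qquad
b=\frac12\begin{pmatrix}1-\gamma\,\mathrm{sgn}(x)-\mu\rho\sigma\\
2\kappa-\gamma\rho\sigma\,\mathrm{sgn}(x)-\mu\sigma^2\end{pmatrix}.
\]
The matrix $A$ is positive definite. Since $b$ is bounded, $a$ is continuous on $V\times V$.

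\subsection{Variational formulation of the American price}

The first assumption concerns the payoff, and the second one a function which dominates it.

\medskip\noindent
\textbf{Assumption $\mathcal H^1$.} $\psi\in C([0,T];H)$, $\sqrt{1+y}\,\psi\in L^2(V)$,
$\psi(T)\in V$, and $|\partial_t\psi|\le\Psi$ for some $\Psi\in L^2(V)$.

\medskip\noindent
\textbf{Assumption $\mathcal H^2_0$.} $\Phi\in L^2(H^2)$, $(1+y)\Phi\in L^2(H)$, and
$\partial_t\Phi+\cL\Phi\le0$ in the sense of distributions.

\begin{theorem}\label{thm1}
Let $\psi$ satisfy $\mathcal H^1$, let $\Phi$ satisfy $\mathcal H^2_0$, and suppose that
$0\le\psi\le\Phi$. There is exactly one function $u\in C([0,T];H)\cap L^2(V)$ with
$\partial_tu\in L^2(H)$ such that
\begin{equation}\label{VI}
\begin{cases}
-(\partial_tu,v-u)+a(u,v-u)\ge0\quad\text{a.e. in }[0,T],
\text{ for all }v\in L^2(V)\text{ with }v\ge\psi,\\
u\ge\psi\quad\text{a.e. in }[0,T]\times\cO,\\
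u(T)=\psi(T).
\end{cases}
\end{equation}
It satisfies $0\le u\le\Phi$.
\end{theorem}

For the identification with the price we need a payoff defined at every point.

\medskip\noindent
\textbf{Assumption $\mathcal H^*_0$.} $\psi$ is continuous on $[0,T]\times\bar\cO$, and
$0\le\psi\le C(e^x+e^{Ly})$ for some $C>0$ and $L\in[0,2\kappa/\sigma^2)$.

\begin{theorem}\label{thm2}
Let $\psi$ satisfy $\mathcal H^*_0$. Then $u^*$ is finite and continuous on $[0,T]\times\bar\cO$.
For any $\gamma,\mu$ such that Theorem \ref{thm1} applies to $\psi$, the function $u^*$ is a
version of the solution $u$ of \eqref{VI}: for every $t\in[0,T]$, $u(t)=u^*(t,\cdot)$ a.e. in $\cO$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2.3 and 1.2.4 of \cite{T}. There, $\Phi$ must also satisfy
$(1+y)^{3/2}\Phi\in L^2(H)$ and an integrability condition with a smaller exponent $\mu'<\mu$, and
uniqueness is proved among the solutions with $0\le u\le\Phi$. Assumption $\mathcal H^*$ of
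\cite{T} is $\mathcal H_0^*$ together with a bound
$|\partial_t\psi|+|\nabla\psi|\le Ce^{c_1|x|+c_2y}$. This bound ensures that admissible weights
exist: one can take $\gamma>2(1\vee c_1)$, $\mu>2(L\vee c_2)$, $\Psi=Ce^{c_1|x|+c_2y}$ and
$\Phi=C'(e^{x-\rho\kappa\theta t/\sigma}+e^{Ly-\kappa\theta Lt})$ with $C'$ large.
\end{remark}

\section{Existence and uniqueness of solutions to the variational inequality}

\subsection{Integration by parts and energy estimates}

The first lemma is known \cite{DF,LT}. We include its short proof.

\begin{lemma}\label{ibp}
If $u\in H^2$ and $v\in V$, then $(\cL u,v)=-a(u,v)$.
\end{lemma}

\begin{proof}
We have $\nabla(y\varrho)=(-\gamma\,\mathrm{sgn}(x)\,y,\ \beta-\mu y)\,\varrho$ and
$\sigma^2\beta=2\kappa\theta$. Therefore
\[
\varrho\,\cL u=\mathrm{div}(y\varrho A\nabla u)-y\varrho\,b\cdot\nabla u ,
\]
which gives the result when $v$ has compact support in $\cO$. In general, apply this case to
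$\chi_kv$, where $\chi_k(x,y)=\chi(x/k)\,\chi((\log y)/k)$, $\chi\in C_c^\infty(\R)$ and
$\chi(0)=1$. Since $y|\nabla\chi_k|\le C(1+y)/k$, the term $\into yv\,A\nabla u\cdot\nabla\chi_k\,d\m$
tends to $0$. The other terms converge by dominated convergence.
\end{proof}

The following inequality will give coercivity, the a priori estimates and uniqueness, through
three choices of the weight $\omega$.

\begin{lemma}\label{energy}
There exist $\delta,K>0$ such that, for all $u,v\in V$ and every bounded Lipschitz function
$\omega=\omega(y)>0$ with $|\omega'|\le\omega$,
\[
a\big(u,\omega(u-v)\big)\ge\into y\omega\,\big(\delta|\nabla u|^2-K|\nabla v|^2-K(u-v)^2\big)\,d\m .
\]
\end{lemma}

\begin{proof}
The left hand side equals
\[
\into y\omega\,\big(A\nabla u\cdot\nabla u-A\nabla u\cdot\nabla v+(b_\omega\cdot\nabla u)(u-v)\big)\,d\m,
\qquad b_\omega=b+\frac{\omega'}{\omega}A\binom01 ,
\]
and $b_\omega$ is bounded independently of $\omega$. Let $2\delta$ be the smallest eigenvalue of
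$A$, and apply Young's inequality to the last two terms.
\end{proof}

From now on $\lambda$ is an integer with $\lambda\ge K+\delta$. By Lemma \ref{energy} with
$\omega=1$ and $v=0$, the form
\[
a_\lambda(u,v)=a(u,v)+\lambda\big((1+y)u,v\big)
\]
is coercive: $a_\lambda(u,u)\ge\delta\|u\|_V^2$.

\subsection{Identification of the semigroups}

We recall the linear theory; see \cite[Chapters XVII and XVIII]{DL}, and
\cite[Th\'eor\`eme 3.6]{B} for (L2). The space $\cW=\{w\in L^2(V):\partial_tw\in L^2(V')\}$ embeds
in $C([0,T];H)$ and contains $C^1([0,T];V)$ as a dense subspace. We also write $(\cdot,\cdot)$ for
the duality between $V'$ and $V$. Let $c$ be a continuous coercive bilinear form on $V$, and let
$(S_t)$ be the strongly continuous contraction semigroup on $H$ associated with it.

\begin{itemize}
\item[(L1)] For $g\in H$ and $f\in L^2(H)$ there is a unique $w\in\cW$ such that
\begin{equation}\label{linear}
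-(\partial_tw,v)+c(w,v)=(f,v)\quad\text{for a.e. $t$ and all }v\in V,\qquad w(T)=g .
\end{equation}
It is given by $w(t)=S_{T-t}g+\int_t^TS_{s-t}f(s)\,ds$.
\item[(L2)] If $c$ is symmetric and $g\in V$, then $\partial_tw\in L^2(H)$ and
\[
\|\partial_tw\|^2_{L^2(H)}\le\frac12c(g,g)-\int_0^T(f,\partial_tw)\,dt .
\]
\end{itemize}

Let $\bar P^\lambda_t$ be the semigroup associated with $a_\lambda$. For $f$ Borel on $\bar\cO$,
bounded or nonnegative, set
\[
P^\lambda_tf(z)=\E\Big[e^{-\lambda\int_0^t(1+Y_s)ds}f(Z_t)\Big],\qquad Z=Z^{0,z}.
\]

\begin{proposition}\label{semigroups}
If $f:\bar\cO\to[0,\infty]$ is Borel and its restriction to $\cO$ belongs to $H$, then
$P^\lambda_tf=\bar P^\lambda_tf$ a.e. in $\cO$, for every $t\ge0$. In particular,
$\bar P_t^\lambda$ preserves positivity.
\end{proposition}

\begin{proof}
We first compare the two semigroups on $f_0(x,y)=e^{i\xi x+i\eta y}$, with $\xi,\eta\in\R$. The
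function $F(t,x,y)=\exp(i\xi x+\alpha(t)y+\phi(t))$ satisfies $F(0)=f_0$ and
$\partial_tF=\cL F-\lambda(1+y)F$ provided that
\begin{align*}
\alpha'&=\frac{\sigma^2}2\alpha^2+(i\rho\sigma\xi-\kappa)\alpha-\frac{\xi^2+i\xi}2-\lambda,
&\alpha(0)&=i\eta,\\
\phi'&=\kappa\theta\alpha+i\xi\frac{\rho\kappa\theta}\sigma-\lambda,&\phi(0)&=0 .
\end{align*}
Write the maximal solution as $\alpha=\alpha_1+i\alpha_2$. Since
$\sigma^2\alpha_2^2+2\rho\sigma\xi\alpha_2+\xi^2\ge0$, we have
$\alpha_1'\le(\frac{\sigma^2}2\alpha_1-\kappa)\alpha_1$, and so $\alpha_1\le0$. It follows that
\[
\tfrac12(|\alpha|^2)'\le\Big(\frac{\sigma^2}2\alpha_1-\kappa\Big)|\alpha|^2+C|\alpha|\le C|\alpha| ,
\]
so $\alpha$ exists for all times. On bounded time intervals, $F$, $\nabla F$, $D^2F$ and
$\partial_tF/(1+y)$ are therefore bounded on $\bar\cO$. Lemma \ref{ibp} and (L1), applied to the
real and imaginary parts, give $F(t)=\bar P^\lambda_tf_0$. By It\^o's formula,
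$e^{-\lambda\int_0^s(1+Y_r)dr}F(t-s,Z_s)$, $0\le s\le t$, is a bounded local martingale, so that
$F(t)=P^\lambda_tf_0$ as well.

Now fix $h\in H$ with $h\ge0$, and note that $H\subset L^1(\m)$. The maps
\[
D\mapsto\into h\,P^\lambda_t\mathbf 1_D\,d\m\qquad\text{and}\qquad
D\mapsto\int_{D\cap\cO}(\bar P^\lambda_t)^*h\,d\m
\]
are finite signed measures on $\bar\cO$, and we have just shown that they have the same Fourier
transform. Hence they are equal. Integrating $f$, we get
$\into h\,P^\lambda_tf\,d\m=(h,\bar P^\lambda_tf)$. As $h\geq0$ is arbitrary, the claim follows.
\end{proof}

\subsection{Penalized problem}

In the rest of this section the assumptions of Theorem \ref{thm1} are in force. We fix a
nonnegative Borel version of $\psi$ on $[0,T]\times\bar\cO$ whose section at $T$ represents
$\psi(T)$. When $\psi$ is continuous, we take $\psi$ itself. For Borel
$v:[0,T]\times\bar\cO\to[0,\infty]$, define, at every point,
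\begin{equation}\label{R}
R_\lambda v(t,\cdot)=P^\lambda_{T-t}\psi(T)+\int_t^TP^\lambda_{s-t}\big[\lambda(1+y)v(s)\big]\,ds .
\end{equation}
Proposition \ref{semigroups}, Tonelli's theorem and (L1) yield the following property.

\begin{itemize}
\item[(R)] If $(1+y)v\in L^2(H)$, then $R_\lambda v(t,\cdot)=w(t)$ a.e., for every $t$, where $w$
solves \eqref{linear} with $c=a_\lambda$, $g=\psi(T)$ and $f=\lambda(1+y)v$. In particular, on
such functions $R_\lambda$ preserves inequalities which hold almost everywhere.
\end{itemize}

We set
\begin{equation}\label{iteration}
u_\lambda^0=0,\qquad u_\lambda^{n+1}=R_\lambda(\psi\vee u_\lambda^n),\qquad
u_\lambda=\sup_nu_\lambda^n .
\end{equation}
The sequence $(u^n_\lambda)_n$ is nondecreasing. By monotone convergence,
$u_\lambda=R_\lambda(\psi\vee u_\lambda)$ everywhere.

\begin{proposition}\label{penalized}
We have $0\le u_\lambda\le u_{\lambda+1}\le\Phi$ a.e. Moreover, $u_\lambda\in\cW$,
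$u_\lambda(T)=\psi(T)$ and, for a.e. $t$ and all $v\in V$,
\begin{equation}\label{PP}
-(\partial_tu_\lambda,v)+a(u_\lambda,v)=(p_\lambda,v),\qquad
\text{where }\ p_\lambda=\lambda(1+y)(\psi-u_\lambda)_+\in L^2(H).
\end{equation}
\end{proposition}

\begin{proof}
By (R) and induction on $n$, for every $v\ge0$ with $(1+y)v\in L^2(H)$,
\begin{equation}\label{minimal}
R_\lambda(\psi\vee v)\le v\ \text{ a.e.}\quad\Longrightarrow\quad u_\lambda\le v\ \text{ a.e.}
\end{equation}

We first check that \eqref{minimal} applies to $v=\Phi$. As $\partial_t\Phi$ is only a
distribution, we use the averages $\Phi_\varepsilon(t)=\frac1\varepsilon\int_{t-\varepsilon}^t\Phi(s)ds$,
$t\in[\varepsilon,T]$, and we define $\psi_\varepsilon$ in the same way. Then
$\Phi_\varepsilon\in H^1([\varepsilon,T];H^2)$, $\Phi_\varepsilon(T)\ge\psi_\varepsilon(T)$ and
$\partial_t\Phi_\varepsilon+\cL\Phi_\varepsilon\le0$ a.e. By Lemma \ref{ibp}, $\Phi_\varepsilon$
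solves \eqref{linear} on $[\varepsilon,T]$ with $c=a_\lambda$ and a source
$f\ge\lambda(1+y)\Phi_\varepsilon$. Since $\bar P^\lambda_t$ preserves positivity,
\[
\Phi_\varepsilon(t)\ge\bar P^\lambda_{T-t}\psi_\varepsilon(T)
+\int_t^T\bar P^\lambda_{s-t}\big[\lambda(1+y)\Phi_\varepsilon(s)\big]\,ds .
\]
As $\varepsilon\to0$, we have $\psi_\varepsilon(T)\to\psi(T)$ in $H$, and
$(1+y)\Phi_\varepsilon\to(1+y)\Phi$ in $L^2([t_0,T];H)$ for every $t_0>0$. Thus
$\Phi\ge R_\lambda\Phi=R_\lambda(\psi\vee\Phi)$ a.e., and $u_\lambda\le\Phi$ a.e.

We can now apply (R) to $\psi\vee u_\lambda=u_\lambda+(\psi-u_\lambda)_+$. This shows that
$u_\lambda\in\cW$ and $u_\lambda(T)=\psi(T)$, and it gives \eqref{PP}.

Finally, by \eqref{PP}, $u_{\lambda+1}$ solves \eqref{linear} with $c=a_\lambda$, $g=\psi(T)$ and
\[
f=\lambda(1+y)u_{\lambda+1}+p_{\lambda+1}\ge\lambda(1+y)(\psi\vee u_{\lambda+1}).
\]
Hence $u_{\lambda+1}\ge R_\lambda(\psi\vee u_{\lambda+1})$ a.e., and \eqref{minimal} gives
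$u_\lambda\le u_{\lambda+1}$ a.e.
\end{proof}

\begin{proposition}\label{estimates}
There is a constant $C$, independent of $\lambda$, such that
\[
\|u_\lambda\|_{L^2(V)}+\|\partial_tu_\lambda\|_{L^2(H)}
+\sqrt\lambda\,\|(\psi-u_\lambda)_+\|_{L^2(H)}\le C .
\]
\end{proposition}

\begin{proof}
Write $u=u_\lambda$, $p=p_\lambda$ and $w=u-\psi$. By Assumption $\mathcal H^1$, $\psi\in\cW$ and
$y(1+y)|\nabla\psi|^2$ is integrable for $d\m\,dt$. So $w\in\cW$, $w(T)=0$ and $|w|\le\Phi$.

\smallskip\noindent
\textbf{Step 1: space derivatives.} Take $v=\omega w$ in \eqref{PP}, with $\omega=1+y\wedge k$:
\[
-(\partial_tw,\omega w)+a(u,\omega w)-(p,\omega w)=(\partial_t\psi,\omega w).
\]
The time integral of the first term is $\frac12(w(0),\omega w(0))\ge0$, by density of
$C^1([0,T];V)$ in $\cW$. Also $-p\,\omega w\ge\lambda(\psi-u)_+^2$. Lemma \ref{energy} therefore
gives
\[
\intq\big(\delta y\omega|\nabla u|^2+\lambda(\psi-u)_+^2\big)\,d\m\,dt
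\le\intq(1+y)\big(Ky|\nabla\psi|^2+Ky\Phi^2+\Psi\Phi\big)\,d\m\,dt .
\]
The right hand side is finite and depends neither on $k$ nor on $\lambda$. Letting $k\to\infty$,
we can replace $\omega$ by $1+y$. Together with $0\le u\le\Phi$, this bounds the first and third
terms of the statement. It also shows that
\[
r=(1+y)u-y\,b\cdot\nabla u
\]
is bounded in $L^2(H)$, uniformly in $\lambda$.

\smallskip\noindent
\textbf{Step 2: time derivative.} By \eqref{PP}, $u$ solves \eqref{linear} with $g=\psi(T)\in V$,
$f=p+r$ and the symmetric coercive form
$c(u,v)=\into\big(yA\nabla u\cdot\nabla v+(1+y)uv\big)d\m$. By (L2),
$N=\|\partial_tu\|_{L^2(H)}$ is finite and
\[
N^2\le C(1+N)-\int_0^T(p,\partial_tw)\,dt-\int_0^T(p,\partial_t\psi)\,dt .
\]
Integrating first in time, and using $p=\lambda(1+y)(-w)_+$ and $w(T)=0$, we find
\[
\int_0^T(p,\partial_tw)\,dt=\frac\lambda2\into(1+y)\big(-w(0)\big)_+^2\,d\m\ge0 .
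\]
Since $p\ge0$, equation \eqref{PP} with $v=\Psi(t)$ and Step 1 give
\[
-\int_0^T(p,\partial_t\psi)\,dt\le\int_0^T(p,\Psi)\,dt
=\int_0^T\big(-(\partial_tu,\Psi)+a(u,\Psi)\big)\,dt\le C(1+N).
\]
Thus $N^2\le C(1+N)$ with $C$ independent of $\lambda$, which bounds $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of uniqueness]
Let $u_1,u_2$ be two solutions and $w=u_1-u_2$. Suppose that $w(t_0)=0$, as is the case for
$t_0=T$, and set $\omega(t,y)=e^{-2K(t_0-t)_+y}$. Since $0<\omega\le1$, the functions
$u_1-\omega w$ and $u_2+\omega w$ are pointwise convex combinations of $u_1$ and $u_2$. They are
therefore admissible in the inequalities for $u_1$ and $u_2$ respectively. Adding these two
inequalities, we get $(\partial_tw,\omega w)\ge a(w,\omega w)$.

For $0\le t_0-t\le1/(2K)$ we have $|\partial_y\omega|\le\omega$, so Lemma \ref{energy} gives
$a(w,\omega w)\ge-K(yw,\omega w)$. For almost all such $t$,
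\[
\frac d{dt}(w,\omega w)=2(\partial_tw,\omega w)+2K(yw,\omega w)\ge0 .
\]
The nonnegative, absolutely continuous function $(w,\omega w)$ vanishes at $t_0$. Hence $w(t)=0$
for $0\le t_0-t\le1/(2K)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of existence]
By Proposition \ref{penalized}, $u_\lambda$ increases a.e. to a function $u$ with $0\le u\le\Phi$,
and $(1+y)u_\lambda\to(1+y)u$ in $L^2(H)$ by dominated convergence. By Proposition
\ref{estimates}, $u\ge\psi$, $u_\lambda\rightharpoonup u$ in $L^2(V)$ and
$\partial_tu_\lambda\rightharpoonup\partial_tu$ in $L^2(H)$. Consequently $u\in C([0,T];H)$ and
\begin{equation}\label{everyt}
u_\lambda(t)\rightharpoonup u(t)\quad\text{in $H$, for every }t\in[0,T].
\end{equation}
In particular $u(T)=\psi(T)$.

Let $v\in L^2(V)$ with $v\ge\psi$. Where $p_\lambda>0$ we have $u_\lambda<\psi\le v$, so
$p_\lambda(v-u_\lambda)\ge0$. By \eqref{PP}, for every Borel set $I\subset[0,T]$,
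\[
\int_I\Big(-(\partial_tu_\lambda,v-u_\lambda)+a(u_\lambda,v)
-\big(\sqrt y\,b\cdot\nabla u_\lambda,\sqrt y\,u_\lambda\big)\Big)dt
\ge\int_I\into yA\nabla u_\lambda\cdot\nabla u_\lambda\,d\m\,dt .
\]
Each term on the left pairs a weakly convergent sequence with a strongly convergent one. The right
hand side is weakly lower semicontinuous on $L^2(V)$. So the same inequality holds for $u$. Since
$I$ is arbitrary, $u$ solves \eqref{VI}.
\end{proof}

\section{Connection with the optimal stopping problem}

It remains to compute the pointwise limit of the functions \eqref{iteration}, and to check that
this limit is continuous.

\subsection{Convergence of the penalized solutions}

We use the following form of the existence of the Snell envelope \cite[Appendix D]{KS}. If
$(G_s)_{t\le s\le T}$ is nonnegative, continuous and adapted, and
$\sup_{\tau\in\cT_{t,T}}\E[G_\tau]<\infty$, then there is a c\`adl\`ag supermartingale $J\ge G$
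with $\E[J_t]=\sup_{\tau\in\cT_{t,T}}\E[G_\tau]$.

\begin{proposition}\label{limit}
If $\psi$ is nonnegative and continuous on $[0,T]\times\bar\cO$, then $u_\lambda\to u^*$ at every
point of $[0,T]\times\bar\cO$, as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Fix $(t,z)$, and write $Z=Z^{t,z}$, $G_s=\psi(s,Z_s)$ and $\Lambda_s=\lambda\int_t^s(1+Y_r)dr$. By
\eqref{R} and the Markov property, for $s\in[t,T]$ and Borel $v\ge0$,
\begin{equation}\label{markov}
R_\lambda v(s,Z_s)=\E\Big[e^{\Lambda_s-\Lambda_T}G_T
+\int_s^Te^{\Lambda_s-\Lambda_r}v(r,Z_r)\,d\Lambda_r\,\Big|\,\cF_s\Big]\quad\text{a.s.}
\end{equation}
For $\ell\ge0$, consider the stopping time
$\tau^s_\ell=\inf\{r\ge s:\Lambda_r-\Lambda_s\ge\ell\}\wedge T$. A change of variable gives, for
every nonnegative measurable process $\Gamma$,
\begin{equation}\label{clock}
e^{\Lambda_s-\Lambda_T}\Gamma_T+\int_s^Te^{\Lambda_s-\Lambda_r}\Gamma_r\,d\Lambda_r
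=\int_0^\infty e^{-\ell}\,\Gamma_{\tau^s_\ell}\,d\ell .
\end{equation}

\smallskip\noindent
\textbf{Step 1: $u_\lambda(t,z)\le u^*(t,z)$.} We may assume that $u^*(t,z)<\infty$. Let $J$ be the
Snell envelope of $G$. Suppose that $u_\lambda^n(s,Z_s)\le J_s$ a.s. for each $s$, which is true
for $n=0$. Then \eqref{markov}, \eqref{clock} and optional sampling give
\[
u_\lambda^{n+1}(s,Z_s)\le\E\Big[\int_0^\infty e^{-\ell}J_{\tau^s_\ell}\,d\ell\,\Big|\,\cF_s\Big]
\le J_s\quad\text{a.s.}
\]
By induction, $u^n_\lambda(t,z)\le\E[J_t]=u^*(t,z)$ for all $n$.

\smallskip\noindent
\textbf{Step 2: $u_\lambda(t,z)\ge\E[u_\lambda(\tau,Z_\tau)]$ if $\tau\in\cT_{t,T}$ takes finitely
many values.} We may assume that $u_\lambda(t,z)<\infty$. Set
$I_s=\int_t^se^{-\Lambda_r}(\psi\vee u_\lambda)(r,Z_r)\,d\Lambda_r$. Since
$u_\lambda=R_\lambda(\psi\vee u_\lambda)$, the variable $e^{-\Lambda_T}G_T+I_T$ has expectation
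$u_\lambda(t,z)$. Let $M$ be the c\`adl\`ag martingale with this terminal value, and let
$U_s=e^{\Lambda_s}(M_s-I_s)$. By \eqref{markov}, $U_s=u_\lambda(s,Z_s)$ a.s. for each $s$. The
product rule then gives
\[
dU_s=e^{\Lambda_s}dM_s-(G_s-U_s)_+\,d\Lambda_s .
\]
Thus $U$ is a nonnegative local supermartingale, hence a supermartingale, and the claim follows by
optional sampling.

\smallskip\noindent
\textbf{Step 3: $\liminf_\lambda u_\lambda(t,z)\ge u^*(t,z)$.} By \eqref{markov} and \eqref{clock},
\[
u_\lambda(t,z)\ge R_\lambda\psi(t,z)=\int_0^\infty e^{-\ell}\,\E[G_{\tau^t_\ell}]\,d\ell ,
\]
and $t\le\tau^t_\ell\le t+\ell/\lambda$. Fatou's lemma gives
$\liminf_\lambda u_\lambda(t,z)\ge\psi(t,z)$, and this holds at every point. By Step 2 and Fatou's
lemma again, $\liminf_\lambda u_\lambda(t,z)\ge\E[G_\tau]$ whenever $\tau$ takes finitely many
values. Every $\tau\in\cT_{t,T}$ is a decreasing limit of such stopping times and $G$ is
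continuous, so a last application of Fatou's lemma extends the inequality to all $\tau$.
\end{proof}

\subsection{Continuity of the value function}

\begin{proposition}\label{continuity}
Under Assumption $\mathcal H^*_0$, the function $u^*$ is finite and continuous on
$[0,T]\times\bar\cO$.
\end{proposition}

\begin{proof}
Write $Z^z=Z^{0,z}$. By time homogeneity,
\[
u^*(t,z)=\sup_{\tau\in\cT_{0,T}}\E[G^{t,z}_\tau],\qquad\text{where }\
G^{t,z}_s=\psi\big((t+s)\wedge T,\,Z^z_{s\wedge(T-t)}\big).
\]
(The shift of the filtration does not matter: by Proposition \ref{limit}, the value depends only
on the law of the diffusion.) It suffices to prove two facts:
\begin{itemize}
\item[(i)] $\sup_{s\le T}|G^{t',z'}_s-G^{t,z}_s|\to0$ in probability as $(t',z')\to(t,z)$;
\item[(ii)] for some $\nu>1$, $\sup_{t,\tau}\E[(G^{t,z}_\tau)^\nu]$ is locally bounded in $z$.
\end{itemize}
Indeed, (ii) shows that $u^*$ is finite, and it provides the uniform integrability which turns (i)
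into $\sup_\tau\E|G^{t',z'}_\tau-G^{t,z}_\tau|\to0$.

By the comparison theorem for one dimensional equations \cite[Chapter IX, Theorem 3.7]{RY}, two
solutions $Y^y$ and $Y^{y'}$ stay ordered, so that $\E|Y^y_s-Y^{y'}_s|=e^{-\kappa s}|y-y'|$. From
$(\sqrt y-\sqrt{y'})^2\le|y-y'|$ and Doob's inequality we get the usual estimate
\[
\E\Big[\sup_{s\le T}|Z^z_s-Z^{z'}_s|\Big]\le C\big(|z-z'|+|z-z'|^{1/2}\big).
\]
Since $Z^z$ has continuous paths and $\psi$ is uniformly continuous on compact sets, (i) follows.

For (ii), let $\Theta(s,x,y)=e^{\nu x+\eta(s)y}$, with $\nu\in\R$ and $\eta\in C^1([0,T])$. Then
\[
\frac{\partial_s\Theta+\cL\Theta}{\Theta}
=y\Big[\eta'+\frac{\nu^2-\nu}2+(\rho\sigma\nu-\kappa)\eta+\frac{\sigma^2}2\eta^2\Big]
+\kappa\theta\Big(\eta+\frac{\rho\nu}\sigma\Big).
\]
If the square bracket is nonpositive on $[0,T]$, then $e^{-Cs}\Theta(s,Z^z_s)$ is a nonnegative
local supermartingale for some $C\ge0$. In that case
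$\E[\Theta(\tau,Z^z_\tau)]\le e^{CT}\Theta(0,z)$ for all $\tau\in\cT_{0,T}$.

The bracket vanishes for $\nu=0$ and $\eta=2\kappa/\sigma^2$. For $\nu\in(1,2]$ and
$\eta(s)=e^{-Ns}$ with $N=1+2\sigma+\sigma^2/2$, it is at most $\frac12(\nu^2-\nu)-e^{-NT}$. Choose
$\nu>1$ so close to $1$ that this number is nonpositive and $\nu L\le2\kappa/\sigma^2$. Then
$\psi^\nu\le C(e^{\nu x}+e^{2\kappa y/\sigma^2})$, and the two choices of $\Theta$ give
\[
\E[(G^{t,z}_\tau)^\nu]\le C\big(e^{\nu x+y}+e^{2\kappa y/\sigma^2}\big).
\]
This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The function $u^*$ is finite and continuous by Proposition \ref{continuity}. Fix $t\in[0,T]$. By
\eqref{everyt}, $u_\lambda(t,\cdot)$ converges to $u(t)$ weakly in $H$. By Proposition \ref{limit},
it converges to $u^*(t,\cdot)$ at every point. A weak limit in $L^2$ and a pointwise limit of the
same sequence agree almost everywhere, so $u(t)=u^*(t,\cdot)$ a.e. in $\cO$. \qed

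\end{document}
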